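\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\rn}{\mathbb R^n}
\newcommand{\W}{\mathcal W^1_0L_\Phi(\Omega)}
\newcommand{\D}{C_0^\infty(\Omega)}
\newcommand{\io}{\int_\Omega}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{A short proof of the existence of bounded eigenfunctions\\ for the anisotropic $\Phi$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alberico, di Blasio and Feo proved that the fully anisotropic $\Phi$-Laplacian has a bounded Dirichlet eigenfunction on every level set of a subcritical convex integral, with no $\Delta_2$-condition. We give a short proof of their theorem. The constraint is replaced by a supporting hyperplane. Monotone convergence along segments then yields both the integrability of the flux and the eigenvalue. Apart from textbook real analysis, the only result used without proof is Cianchi's Sobolev inequality.
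\end{abstract}

\section{Introduction}

Let $\Omega$ be a bounded open subset of $\rn$, $n\ge2$. This note concerns the eigenvalue problem
\begin{equation}\label{EL}
\begin{cases}
-\operatorname{div}(\Phi_\xi(\nabla u))=\lambda\, b(|u|)\sign u&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
Here $\Phi\in C^1(\rn)$ is an $N$-function with gradient $\Phi_\xi$, and $b$ is the density of a $1$-dimensional $N$-function $B$. Solutions are sought by minimizing $F$ under the constraint $G=r$, where
\[
F(v)=\io\Phi(\nabla v)\,dx,\qquad G(v)=\io B(v)\,dx .
\]
Without the $\Delta_2$-condition, $F$ can be infinite arbitrarily near a point where it is finite, so the Lagrange multiplier rule does not apply. Alberico, di Blasio and Feo \cite[Theorem 3.2]{AdBF} nevertheless showed that, if $\Omega$ is Lipschitz and $B$ is subcritical, then for each $r>0$ there is $\lambda>0$ for which \eqref{EL} has a bounded weak solution with $G(u)=r$. Our purpose is to prove this theorem, in its full generality, by a simpler argument.

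The proof in \cite{AdBF} follows the isotropic scheme of Mustonen and Tienari \cite{MT}, which is also used in \cite{SV}. The implicit function theorem provides curves through a minimizer $u$ inside $\{G=r\}$. Differentiation along these curves gives, by two contradiction arguments, the integrability of $\Phi_\xi(\nabla u)$ and of $b(|u|)$, and a third argument produces $\lambda$. Duality and complementary systems for anisotropic Orlicz spaces are developed to support these steps. An approximation theorem and the boundedness of $u$ are quoted from \cite{ACCZ} and \cite{A}, respectively. For isotropic growth, other treatments are found in \cite{GLMS,GM}, the latter through a generalized multiplier rule. Galerkin approximation in complementary systems is used in \cite{Ti} and recently in \cite{CFO}, where it also yields higher eigenvalues.

We avoid curves in $\{G=r\}$ altogether. Since $G$ is convex, one has $G\ge r$ on a hyperplane supporting $\{G\le r\}$ at $u$. Hence $u$ minimizes $F$ on that hyperplane too. Moving from $u$ along a segment towards any smooth function $v$ of the hyperplane shows that $\io\Phi_\xi(\nabla u)\cdot\nabla v\,dx>0$. A linear functional that is positive on a hyperplane is constant on it, and this is equation \eqref{EL}. No dual space, complementary system or implicit function is needed, and $G$ is never differentiated. The approximation and boundedness steps are short enough to be proved here as well.

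The individual devices have precedents. Replacing a convex functional by a supporting affine one is familiar from Toland's duality \cite{To}. Euler--Lagrange equations for convex integrands without upper growth conditions are established in \cite{DM}. The corresponding inequalities under convex constraints are in \cite{KK}, where Young's inequality is used for absorption as in \eqref{absorb} below. Lemma~\ref{smooth} is the translation and mollification argument of Gossez \cite{G}; see \cite{ACCZ} for the anisotropic case. Boundedness is obtained by De Giorgi's iteration \cite{DG}. Our contribution is to combine them into a direct proof.

Section~\ref{sec2} fixes the notation, states the Sobolev inequality and proves two lemmas. Section~\ref{sec3} contains the statements and two examples, and Section~\ref{sec4} the proofs.

\section{Functional setting}\label{sec2}

\subsection{Young functions}

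An \emph{$n$-dimensional $N$-function} is an even convex function $\Phi:\rn\to[0,\infty)$ that vanishes exactly at $0$, and for which $\Phi(\xi)/|\xi|$ tends to $0$ as $\xi\to0$ and to $\infty$ as $|\xi|\to\infty$. Its Young conjugate $\Phi_\bullet(\eta)=\sup_\zeta\{\zeta\cdot\eta-\Phi(\zeta)\}$ is finite and nonnegative. For $\Phi\in C^1(\rn)$ and $\xi,\eta\in\rn$,
\begin{align}
|\xi\cdot\eta|&\le\Phi(\xi)+\Phi_\bullet(\eta),\label{young}\\
\Phi_\xi(\xi)\cdot\xi&=\Phi(\xi)+\Phi_\bullet(\Phi_\xi(\xi)).\label{equality}
\end{align}
The equality holds because the concave function $\zeta\mapsto\zeta\cdot\Phi_\xi(\xi)-\Phi(\zeta)$ is stationary at $\xi$.

We write a $1$-dimensional $N$-function as $B(t)=\int_0^{|t|}b(s)\,ds$, with $b$ nondecreasing and $b(0)=0$. No continuity of $b$ is assumed, so $b$ may be either one-sided derivative of $B$. Monotonicity of $b$ gives
\begin{align}
B(s)&\ge B(t)+b(|t|)(\sign t)(s-t)&&\text{for }s,t\in\R,\label{support}\\
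B(t)&\le t\,b(t)\le B(2t)&&\text{for }t\ge0.\label{tb}
\end{align}

\subsection{Anisotropic Orlicz and Orlicz--Sobolev spaces}

The Orlicz space $L_\Phi(\Omega;\rn)$ consists of the measurable fields $U$ with $\io\Phi(cU)\,dx<\infty$ for some $c>0$. It is a linear space lying between $L^\infty$ and $L^1$. The spaces $L_{\Phi_\bullet}(\Omega;\rn)$ and $L_{B_\bullet}(\Omega)$ are defined in the same way.

Functions on $\Omega$ are always extended by zero to $\rn$. We set
\[
\W=\{v\in W^{1,1}(\rn):\ v=0\text{ a.e. outside }\Omega,\ \nabla v\in L_\Phi(\Omega;\rn)\}.
\]
If $v\in\W$, then $\nabla v=0$ a.e. outside $\Omega$. In particular, $F(v)=0$ only for $v=0$. No topology on this space will be needed.

Let $\Phi_\circ$ be the increasing function on $[0,\infty)$ such that $\{\xi:\Phi_\circ(|\xi|)\le t\}$ and $\{\xi:\Phi(\xi)\le t\}$ have the same measure for every $t\ge0$. Assume that
\begin{equation}\label{zero}
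\int_0\Big(\frac{s}{\Phi_\circ(s)}\Big)^{\frac1{n-1}}ds<\infty .
\end{equation}
The \emph{Sobolev conjugate} of $\Phi$ is the nondecreasing function
\[
\Phi_n=\Phi_\circ\circ H^{-1},\qquad\text{where}\quad
H(t)=\bigg(\int_0^t\Big(\frac{s}{\Phi_\circ(s)}\Big)^{\frac1{n-1}}ds\bigg)^{\frac{n-1}n},
\]
with $\Phi_n=\infty$ beyond the range of $H$.

\begin{theorem}[Cianchi \cite{C}]\label{sobolev}
Let $\Phi$ be an $n$-dimensional $N$-function satisfying \eqref{zero}.
\begin{itemize}
\item[\rm(a)] If $H(\infty)=\infty$, there is a constant $K=K(n)>0$ such that
\begin{equation}\label{sob}
\io\Phi_n\Big(\frac{|v|}{\tau}\Big)dx\le F(v)
\end{equation}
for all $v\in\W$ and $\tau>0$ with $K F(v)^{1/n}\le\tau$.
\item[\rm(b)] If $H(\infty)<\infty$, then $\{v\in\W:F(v)\le M\}$ is bounded in $L^\infty(\Omega)$ for each $M>0$.
\end{itemize}
\end{theorem}

This is the integral inequality of \cite[Theorem 1]{C}. It is stated there with $\tau=KF(v)^{1/n}$, and larger values of $\tau$ follow by monotonicity. When $H(\infty)<\infty$, the function $\Phi_n$ is infinite for large arguments, and the inequality gives (b).

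We call $B$ \emph{subcritical} if either $H(\infty)<\infty$, or $H(\infty)=\infty$ and $B\prec\prec\Phi_n$. The last condition means that $B(\gamma t)/\Phi_n(t)\to0$ as $t\to\infty$, for every $\gamma>0$. By \eqref{tb} and convexity, $m\,t\,b(t)\le B(2mt)$ for $m\ge1$. Thus $B\prec\prec\Phi_n$ implies that, for any $m,\tau>0$,
\begin{equation}\label{growth}
m\,t\,b(t)\le\Phi_n(t/\tau)\qquad\text{for all sufficiently large }t.
\end{equation}

\begin{lemma}\label{tails}
Assume \eqref{zero}, and let $B$ be subcritical and $M>0$. Then the functions $|v|\,b(|v|)$, with $v\in\W$ and $F(v)\le M$, are uniformly integrable on $\Omega$.
\end{lemma}

\begin{proof}
If $H(\infty)<\infty$, they are uniformly bounded. Otherwise, take $\tau=KM^{1/n}$. For each $m>0$, \eqref{growth} and \eqref{sob} provide $k$, independent of $v$, such that $\int_{\{|v|>k\}}|v|\,b(|v|)\,dx\le M/m$.
\end{proof}

The set $\Omega$ has the \emph{segment property} if each point of $\overline\Omega$ has an open neighborhood $O$ and a vector $y$ such that $(O\cap\overline\Omega)+ty\subset\Omega$ for $0<t<1$. At interior points one can take $y=0$. Bounded Lipschitz domains have this property. It is used only in the next lemma.

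\begin{lemma}\label{smooth}
Let $\Omega$ have the segment property, and let $V\in L_{\Phi_\bullet}(\Omega;\rn)$ and $g\in L^1(\Omega)$. If
\begin{equation}\label{Vg}
\io V\cdot\nabla\varphi\,dx=\io g\,\varphi\,dx
\end{equation}
for all $\varphi\in\D$, then \eqref{Vg} holds for all $\varphi\in\W$ with $g\varphi\in L^1(\Omega)$.
\end{lemma}

\begin{proof}
After multiplying $V$ and $g$ by a constant, we may assume that $\Phi_\bullet(V)\in L^1(\Omega)$. By \eqref{young}, $V\cdot\nabla\varphi$ is integrable for every $\varphi\in\W$. The truncation of $\varphi$ at the levels $\pm k$ has gradient $\chi_{\{|\varphi|<k\}}\nabla\varphi$. By dominated convergence, it therefore suffices to treat bounded $\varphi$.

For bounded $\varphi\in\W$ and $\eta\in C_0^\infty(\rn)$ we have $\eta\varphi\in\W$, because $\varphi\nabla\eta$ is bounded. Using a finite partition of unity on $\overline\Omega$, we may thus assume that $\varphi$ vanishes outside a compact set $S\subset O\cap\overline\Omega$, with $O$ and $y$ as above. After multiplying $\varphi$ by a constant, we may also assume that $F(\varphi)<\infty$.

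For $0<t<1$, the set $S+ty$ is a compact subset of $\Omega$. Let $\rho_t$ be a smooth probability density supported in a ball with center $ty$ and radius less than both $t$ and $\operatorname{dist}(S+ty,\partial\Omega)$. Then $\varphi_t=\rho_t*\varphi\in\D$. By \eqref{young} and Jensen's inequality,
\[
|g\varphi_t|\le|g|\,\|\varphi\|_{L^\infty},\qquad
|V\cdot\nabla\varphi_t|\le\Phi_\bullet(V)+\rho_t*\Phi(\nabla\varphi).
\]
Now $\rho_t*h\to h$ in $L^1(\rn)$ as $t\to0$, for every $h\in L^1(\rn)$. Hence there is a sequence $t\to0$ along which $\varphi_t\to\varphi$ and $\nabla\varphi_t\to\nabla\varphi$ a.e., and the functions $\rho_t*\Phi(\nabla\varphi)$ have a common integrable majorant. Dominated convergence carries \eqref{Vg} from $\varphi_t$ to $\varphi$.
\end{proof}

\section{Main results}\label{sec3}

We use the same notion of solution as \cite{AdBF}.

\begin{definition}\label{def}
A \emph{weak solution} to \eqref{EL} is a function $u\in\W$ such that $\Phi_\xi(\nabla u)\in L_{\Phi_\bullet}(\Omega;\rn)$, $b(|u|)\in L_{B_\bullet}(\Omega)$, and
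\begin{equation}\label{weak}
\io\Phi_\xi(\nabla u)\cdot\nabla\varphi\,dx=\lambda\io b(|u|)(\sign u)\,\varphi\,dx
\end{equation}
for all $\varphi\in\W\cap L^\infty(\Omega)$.
\end{definition}

\begin{theorem}\label{main}
Let $\Omega\subset\rn$ be a bounded Lipschitz domain or, more generally, a nonempty bounded open set with the segment property. Let $\Phi\in C^1(\rn)$ be an $N$-function satisfying \eqref{zero}, and let $B$ be a subcritical $1$-dimensional $N$-function. Then, for every $r>0$, there exist $\lambda_r>0$ and a weak solution $u_r\in\W\cap L^\infty(\Omega)$ to \eqref{EL} with $\lambda=\lambda_r$, such that $\io B(u_r)\,dx=r$. Moreover, \eqref{weak} holds for all $\varphi\in\W$.
\end{theorem}

As $u_r$ one can take any minimizer of the problem
\begin{equation}\label{min}
c_r=\inf\{F(v):\ v\in\W,\ G(v)=r\}.
\end{equation}
The following two statements are the first two steps of the proof. Both are made under the assumptions of Theorem~\ref{main}.

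\begin{proposition}\label{exist}
For every $r>0$, the infimum \eqref{min} is finite and attained.
\end{proposition}

\begin{proposition}\label{multiplier}
Let $u$ be a minimizer of \eqref{min}. Then $|u|\,b(|u|)$, $b(|u|)$ and $\Phi_\bullet(\Phi_\xi(\nabla u))$ belong to $L^1(\Omega)$, and there is $\lambda>0$ such that \eqref{weak} holds for all $\varphi\in\D$.
\end{proposition}

\begin{remark}
In \cite{AdBF} the minimization takes place in a subspace $W^1_0L_{B,\Phi}(\Omega)$ of $\W$. It is the closure of $\D$ in a weak topology generated by functionals $\varphi\mapsto\io(V\cdot\nabla\varphi-g\varphi)\,dx$, all of which have $V$ and $g$ as in Lemma~\ref{smooth}. By that lemma and the Hahn--Banach theorem, this subspace contains $\W\cap L^\infty(\Omega)$. So our $u_r$ belongs to it and also solves the minimization problem of \cite{AdBF}.
\end{remark}

\subsection{Examples}

Let $p_1,\dots,p_n>1$ have harmonic mean $\overline p<n$.

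\medskip\noindent\textbf{Example 1.}
If $\Phi(\xi)=\sum_i|\xi_i|^{p_i}$, then $\Phi_\circ(t)$ and $\Phi_n(t)$ are constant multiples of $t^{\overline p}$ and $t^{n\overline p/(n-\overline p)}$. Theorem~\ref{main} applies to $b(t)=t^{q-1}$ for $1<q<n\overline p/(n-\overline p)$. It applies equally to the discontinuous function $b(t)=t^{q-1}+\lfloor t\rfloor^{q-1}$.

\medskip\noindent\textbf{Example 2.}
The function $\Phi(\xi)=\sum_i(e^{|\xi_i|^{p_i}}-1)$ fails the $\Delta_2$-condition. It is comparable to the previous one near $0$, so \eqref{zero} holds. It grows faster than any power, so $H(\infty)<\infty$ and every $B$ is allowed.

\section{Proofs of main results}\label{sec4}

\begin{proof}[\textbf{Proof of Proposition~\ref{exist}}]
A suitable multiple of any nonzero function in $\D$ satisfies the constraint, so $c_r<\infty$. Let $\{u_h\}$ be a minimizing sequence with $F(u_h)\le c_r+1$. Since $\Phi$ is superlinear, $\{\nabla u_h\}$ is bounded in $L^1$ and uniformly integrable. Apply the Poincar\'e inequality and the theorems of Rellich and Dunford--Pettis in a ball containing $\overline\Omega$. Along a subsequence, $u_h\to u$ in $L^1$ and a.e., and $\nabla u_h\rightharpoonup\nabla u$ weakly in $L^1$, where $u\in W^{1,1}(\rn)$ vanishes a.e. outside $\Omega$.

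The functional $U\mapsto\io\Phi(U)\,dx$ is convex, and it is lower semicontinuous on $L^1$ by Fatou's lemma. Hence it is weakly lower semicontinuous. Thus $F(u)\le c_r$ and $u\in\W$. By Lemma~\ref{tails} and \eqref{tb}, the sequence $\{B(u_h)\}$ is uniformly integrable, and Vitali's theorem gives $G(u)=r$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{multiplier}}]
Set $\sigma=\Phi_\xi(\nabla u)$ and $f=b(|u|)\sign u$. The function $fu=|u|\,b(|u|)$ is integrable by Lemma~\ref{tails}. So is $f$, since $|f|\le b(1)+fu$. By \eqref{tb}, $\io fu\,dx\ge r>0$. In particular $f\not\equiv0$, and
\[
\mathcal A=\Big\{v\in\D:\ \io fv\,dx=\io fu\,dx\Big\}
\]
is an affine hyperplane of $\D$ that does not contain $0$.

\medskip\noindent\textbf{Step 1.} \emph{Segments from $u$ to $\mathcal A$.}
Let $v\in\mathcal A$, and set $w_t=u+t(v-u)$ for $0<t\le1$. By convexity, $F(w_t)$ and $G(w_t)$ are finite. By \eqref{support},
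\[
G(w_t)\ge G(u)+t\io f\,(v-u)\,dx=r .
\]
The function $s\mapsto G(sw_t)$ is continuous on $[0,1]$, so $G(sw_t)=r$ for some $s\in(0,1]$. Consequently, $F(u)\le F(sw_t)\le F(w_t)$. The integrable functions
\[
q_t=\frac{\Phi(\nabla w_t)-\Phi(\nabla u)}{t}
\]
therefore have nonnegative integrals. By convexity, they decrease pointwise to $q=\sigma\cdot(\nabla v-\nabla u)$ as $t\downarrow0$. The monotone convergence theorem, applied to $q_1-q_t$, yields
\begin{equation}\label{q}
q\in L^1(\Omega)\qquad\text{and}\qquad\io q\,dx\ge0 .
\end{equation}

\noindent\textbf{Step 2.} \emph{Integrability of the flux.}
By \eqref{equality} and \eqref{young},
\begin{equation}\label{absorb}
\Phi_\bullet(\sigma)\le\sigma\cdot\nabla u=\sigma\cdot\nabla v-q\le\tfrac12\Phi_\bullet(\sigma)+\tfrac12\Phi(2\nabla v)-q\qquad\text{a.e. in }\Omega.
\end{equation}
All terms are finite a.e., and $\nabla v$ is bounded. Hence $\Phi_\bullet(\sigma)\le\Phi(2\nabla v)-2q\in L^1(\Omega)$. By \eqref{young}, $\sigma\cdot\nabla\varphi$ is then integrable for every $\varphi\in\W$.

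\medskip\noindent\textbf{Step 3.} \emph{The eigenvalue.}
From \eqref{q} and \eqref{equality} we obtain
\[
\io\sigma\cdot\nabla v\,dx\ge\io\sigma\cdot\nabla u\,dx\ge F(u)>0\qquad\text{for every }v\in\mathcal A .
\]
A linear functional that is bounded below on an affine space is constant on it. So the left-hand side has the same positive value for all $v\in\mathcal A$. Write this value as $\lambda\io fu\,dx$, with $\lambda>0$. Then $\io\sigma\cdot\nabla v\,dx=\lambda\io fv\,dx$ for all $v\in\mathcal A$. The identity extends to the linear span of $\mathcal A$, which is $\D$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{main}}]
Let $u=u_r$ be a minimizer of \eqref{min}, and let $\lambda=\lambda_r$, $\sigma$ and $f$ be as above. By Lemma~\ref{smooth}, with $V=\sigma$ and $g=\lambda f$, identity \eqref{weak} holds for every $\varphi\in\W$ such that $f\varphi\in L^1(\Omega)$. It only remains to prove that $u$ is bounded. Indeed, $f$ is then bounded, so $b(|u|)\in L_{B_\bullet}(\Omega)$ and every $\varphi\in\W$ is admissible.

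If $H(\infty)<\infty$, then $u$ is bounded by Theorem~\ref{sobolev}(b). Assume that $H(\infty)=\infty$. For $k>0$, set
\[
z_k=(|u|-k)_+\sign u\in\W,\qquad E(k)=F(z_k)=\int_{\{|u|>k\}}\Phi(\nabla u)\,dx .
\]
The function $E$ is nonincreasing and tends to $0$ as $k\to\infty$. Since $0\le fz_k\le fu$, we may take $\varphi=z_k$ in \eqref{weak}. In view of \eqref{equality}, this gives
\begin{equation}\label{energy}
E(k)\le\io\sigma\cdot\nabla z_k\,dx\le\lambda\int_{\{|u|>k\}}|u|\,b(|u|)\,dx\qquad\text{for every }k>0.
\end{equation}
Using \eqref{growth}, fix $k_0>0$ so large that
\begin{equation}\label{k0}
K E(k_0)^{1/n}\le\tfrac14\qquad\text{and}\qquad 2^n\lambda\,t\,b(t)\le\Phi_n(t)\quad\text{for }t\ge k_0 .
\end{equation}
Let $k_j=(2-2^{-j})k_0$. We claim that
\begin{equation}\label{decay}
E(k_j)\le2^{-nj}E(k_0)\qquad\text{for }j=0,1,2,\dots
\end{equation}
This is clear for $j=0$. If it holds for some $j$, then $KE(k_j)^{1/n}\le2^{-j-2}$, so \eqref{sob} applies to $z_{k_j}$ with $\tau=2^{-j-2}$. On the set $\{|u|>k_{j+1}\}$ we have
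\[
|z_{k_j}|\ge\Big(1-\frac{k_j}{k_{j+1}}\Big)|u|\ge2^{-j-2}|u| .
\]
Hence, by \eqref{energy}, \eqref{k0} and \eqref{sob},
\[
2^nE(k_{j+1})\le\int_{\{|u|>k_{j+1}\}}\Phi_n(|u|)\,dx\le\io\Phi_n\big(2^{j+2}|z_{k_j}|\big)\,dx\le E(k_j).
\]
This proves \eqref{decay}. Since $k_j<2k_0$ for all $j$, it follows that $E(2k_0)=0$. Thus $z_{2k_0}=0$, that is, $|u|\le2k_0$ a.e. in $\Omega$.
\end{proof}

\end{document}
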